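\documentclass[11pt,reqno]{amsproc}
\usepackage{amsmath,amssymb}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\Lop}{\mathcal L}
\newcommand{\I}{\mathcal I}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\ui}{\underline{i}}

\title{On the size and universality of Ruelle eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of two theorems of Bandtlow and Jenkinson on
holomorphic transfer operators: their explicit eigenvalue bound, and the
independence of the determinant from the function space. The bound is
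deduced from the Schwarz lemma, and is improved by a factor of at least
$n^{1/2}$.
\end{abstract}

\maketitle

\section{Introduction}

Let holomorphic maps $T_i$ send a bounded domain $D\subset\C^d$ into a
fixed compact subset, and let $w_i$ be summable holomorphic weights. The
transfer operator $\Lop f=\sum_i w_i\cdot f\circ T_i$ then acts on the
space $U(D)$ of functions continuous on $\overline D$ and holomorphic
inside. By a theorem of Ruelle \cite{ruelle} it is nuclear, and its
Fredholm determinant is a function $\Delta$ built from the fixed points
of compositions of the $T_i$ (see (\ref{delta})). Its eigenvalues
$\lambda_1,\lambda_2,\ldots$ form the \emph{Ruelle eigenvalue sequence}.

Bandtlow and Jenkinson \cite{bj} proved two main theorems about this
sequence. The first \cite[Thm.~3.2]{bj} concerns a ball $D$ which every
$T_i$ maps into the concentric ball scaled by $r<1$. With
$W=\sup_D\sum_i|w_i|$, it asserts that
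\begin{equation}\label{old}
|\lambda_n|<\frac{W}{r^d}\,n^{1/2}\,r^{\frac{d}{d+1}(d!\,n)^{1/d}},
\qquad\text{and}\qquad
|\lambda_n|\le W n^{1/2}\,r^{(n-1)/2}\ \text{ if }d=1.
\end{equation}
The proof there combines the Banach space form of Weyl's inequality with
an estimate of Farkov for approximation numbers. We use neither. Instead
we apply the Schwarz lemma to the determinant $\det(f_j(x_k))$ formed
from the first $n$ generalised eigenfunctions. This gives the best
possible bound on $|\lambda_1\cdots\lambda_n|$
(Proposition~\ref{product}), and hence (\ref{old}) without the factor
$n^{1/2}$ (Theorem~\ref{bound}). The result is also sharper, for every
$n$, than the Hardy space bound of \cite{bjcmp}.

The second theorem \cite[Thm.~4.2]{bj} says that $\Lop$ has determinant
$\Delta$ on every \emph{favourable} space of holomorphic functions on
$D$. Its proof uses the theory of nuclear Fr\'echet spaces, passes to
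Hardy spaces on small balls by an intertwining lemma of Grabiner, and
evaluates a limit of integrals over spheres. Our proof
(Theorem~\ref{universal}) stays in the given space. Taylor's formula
provides one nuclear expansion which serves for all spaces and all
branches, and the trace of each branch is read off from a triangular
matrix. Beyond textbook analysis we need only Grothendieck's trace
theorem and the Earle--Hamilton fixed point theorem, on which the
statement itself depends. Ruelle's theorem is not assumed.

Several of the ideas are borrowed. Isolating $\lambda_1\cdots\lambda_n$
by an exterior power goes back to Weyl \cite{weyl}. Estimating
$\det(f_j(x_k))$ by the Schwarz lemma is Laurent's method of
interpolation determinants in transcendence theory (see
\cite{waldschmidt}); we have not seen it applied to transfer operators.
The covering in Lemma~\ref{expansion} is a qualitative form of one in
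\cite[\S4]{bjadv}, and the reduction of the trace formula to one branch
follows \cite{ruelle,bj}. The spectrum of one branch is classical on
particular spaces \cite{cs,mayer}, as is its study through the order of
vanishing at the fixed point (see \cite[\S2]{ishikawa} for general
spaces).

\section{Transfer operators and favourable spaces}

\begin{notation}
Throughout, $D\subset\C^d$ is a bounded, non-empty, connected open set.
We write $Hol(\Omega)$ for the holomorphic functions on an open set
$\Omega$, and $\|f\|_X:=\sup_X|f|$ for any set $X$. The norm of $U(D)$ is
$\|\cdot\|_D$. Multi-indices $\alpha\in\N_0^d$ have degree
$|\alpha|=\alpha_1+\cdots+\alpha_d$. The non-zero eigenvalues of a
compact operator $L$, repeated according to algebraic multiplicity, are
listed as $\lambda_1(L),\lambda_2(L),\ldots$ in order of non-increasing
modulus. A finite list is completed by zeros.
\end{notation}

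The next two definitions come from \cite{bj}.

\begin{defn}
A \emph{holomorphic map-weight system} on $D$ is a non-empty countable
family $(T_i,w_i)_{i\in\I}$, with $T_i\in U(D)^d$ and $w_i\in U(D)$, for
which
\[
K:=\overline{\textstyle\bigcup_i T_i(D)}\subset D
\qquad\text{and}\qquad \sum_i\|w_i\|_D<\infty .
\]
We put $\Lop_if:=w_i\cdot f\circ T_i$ and $W:=\sup_D\sum_i|w_i|$. The
\emph{transfer operator} of the system is $\Lop:=\sum_i\Lop_i$.
\end{defn}

A real analytic system in the sense of \cite{bj} is, by definition, a
system of this kind on each of its admissible domains, so it needs no
separate treatment.

If $h$ is holomorphic near $K$, then $\Lop_ih$ and $\Lop h$ lie in $U(D)$,
and
\begin{equation}\label{basic}
\|\Lop_ih\|_D\le\|w_i\|_D\|h\|_K,\qquad \|\Lop h\|_D\le W\|h\|_K .
\end{equation}
By Montel's theorem, $\Lop$ is therefore compact on $U(D)$. Nothing else
from this section is needed in \S\ref{boundsection}.

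\begin{defn}
A Banach space $A\subset Hol(D)$ is \emph{favourable} if its point
evaluations are continuous, and it contains $U(D)$ with
$\|f\|_A\le\|f\|_D$ for all $f\in U(D)$.
\end{defn}

For such a space and any compact $K'\subset D$, the uniform boundedness
principle, applied to the evaluations at points of $K'$, gives a constant
$C$ with
\begin{equation}\label{ubp}
\|f\|_{K'}\le C\|f\|_A\quad\text{for all }f\in A .
\end{equation}

An operator $L$ on a Banach space $B$ is called \emph{$p$-nuclear} if
$L=\sum_jl_j(\cdot)\,b_j$ with $l_j\in B^*$, $b_j\in B$ and
$\sum_j(\|l_j\|\,\|b_j\|)^p<\infty$. It is \emph{strongly nuclear} if
this holds for each $p>0$. We obtain such representations from the
following expansion.

\begin{lemma}\label{expansion}
Let $K\subset D$ be compact. There are an open set $\Omega$ and a compact
set $K'$ with $K\subset\Omega\subset K'\subset D$, and countably many
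functions $e_j\in Hol(\Omega)$ and linear functionals $l_j$ on $Hol(D)$,
such that $\sum_j\|e_j\|_K^p<\infty$ for all $p>0$ and, for all
$f\in Hol(D)$,
\[
|l_j(f)|\le\|f\|_{K'},\qquad
f=\sum_jl_j(f)\,e_j\ \text{ uniformly on }K .
\]
\end{lemma}

\begin{proof}
Cover $K$ by open polydiscs $Q_1,\ldots,Q_m$, with centres $a_s$ and a
common radius $\rho$ so small that the closed concentric polydiscs of
radius $2\rho$ lie in $D$. Let $K'$ be the union of these larger
polydiscs, and partition $\Omega:=\bigcup_sQ_s$ into Borel sets
$E_s\subset Q_s$. For $j=(s,\alpha)$ put
\[
l_j(f):=(2\rho)^{|\alpha|}\,\frac{\partial^\alpha f(a_s)}{\alpha!},
\qquad
g_j(z):=\mathbf 1_{E_s}(z)\Bigl(\frac{z-a_s}{2\rho}\Bigr)^{\alpha}.
\]
Then $|g_j|\le2^{-|\alpha|}$, and $|l_j(f)|\le\|f\|_{K'}$ by Cauchy's
estimates. Taylor's formula gives $f=\sum_jl_j(f)g_j$ uniformly on
$\Omega$, hence in $L^2(\Omega)$.

Now apply the orthogonal projection $P$ of $L^2(\Omega)$ onto its closed
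subspace of holomorphic functions, and set $e_j:=Pg_j$. As $Pf=f$, we get
$f=\sum_jl_j(f)e_j$ in $L^2(\Omega)$. For holomorphic $h$, the mean value
property bounds $\|h\|_K$ by a constant times $\|h\|_{L^2(\Omega)}$. So
the series converges uniformly on $K$, and $\|e_j\|_K=O(2^{-|\alpha|})$.
\end{proof}

\begin{prop}\label{nuclear}
Let $(T_i,w_i)_{i\in\I}$ be a holomorphic map-weight system on $D$, let
$A$ be favourable, and let $L$ be $\Lop$ or one of the $\Lop_i$. Then $L$
preserves $A$ and is strongly nuclear on it. More precisely, with $l_j$
and $e_j$ as in Lemma~\ref{expansion},
\begin{equation}\label{rep}
Lf=\sum_jl_j(f)\,Le_j\quad\text{for all }f\in A,
\end{equation}
and $\sum_j(\|l_j\|_{A^*}\|Le_j\|_A)^p<\infty$ for all $p>0$.
\end{prop}

\begin{proof}
By (\ref{basic}), $L$ maps $Hol(\Omega)$ into $U(D)\subset A$, with
$\|Lh\|_A\le W\|h\|_K$. Applying $L$ to the expansion of
Lemma~\ref{expansion} therefore gives (\ref{rep}), with
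$\|Le_j\|_A\le W\|e_j\|_K$. The norms $\|l_j\|_{A^*}$ are bounded by
(\ref{ubp}).
\end{proof}

We write $\Lop_A$ for $\Lop$ acting on $A$.

\section{Bounds on the eigenvalues}\label{boundsection}

In this section $\lambda_n:=\lambda_n(\Lop_{U(D)})$. List the elements of
$\N_0^d$ in order of non-decreasing degree, and let $t_l$ be the degree
of the $l$-th. Thus
\[
s_n:=t_1+\cdots+t_n
\]
is the least possible total degree of $n$ distinct multi-indices.

\begin{prop}\label{product}
Let $D$ be an open ball for some norm on $\C^d$, and let
$(T_i,w_i)_{i\in\I}$ be a holomorphic map-weight system on $D$. Suppose
that every $T_i(D)$ lies in the closed concentric ball with $r$ times the
radius, where $0<r<1$. Then
\begin{equation}\label{productbound}
|\lambda_1\cdots\lambda_n|\le W^nr^{s_n}\quad\text{for all }n\ge1 .
\end{equation}
\end{prop}

\begin{proof}
We may assume that $D$ has centre $0$ and that $\lambda_n\ne0$. Putting
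$\Lop$ in triangular form on its generalised eigenspaces, we find
linearly independent $f_1,\ldots,f_n\in U(D)$ with
$\Lop f_j-\lambda_jf_j\in\operatorname{span}(f_1,\ldots,f_{j-1})$. For
$x=(x_1,\ldots,x_n)\in D^n$ define
\[
F(x):=\det\bigl(f_j(x_k)\bigr)_{j,k=1}^n .
\]
This function is holomorphic and bounded, and linear independence means
that $M:=\|F\|_{D^n}$ is positive. Row operations, followed by linearity
in each column, give
\begin{align*}
\lambda_1\cdots\lambda_n\,F(x)&=\det\bigl((\Lop f_j)(x_k)\bigr)\\
&=\sum_{i_1,\ldots,i_n\in\I}w_{i_1}(x_1)\cdots w_{i_n}(x_n)\,
F(T_{i_1}x_1,\ldots,T_{i_n}x_n),
\end{align*}
the sum converging absolutely. Hence
\begin{equation}\label{step}
|\lambda_1\cdots\lambda_n|\,M\le W^n\sup_{x\in D^n}|F(rx)| .
\end{equation}

Exchanging two of the points $x_k$ changes the sign of $F$. So a monomial
$x_1^{\alpha^{(1)}}\cdots x_n^{\alpha^{(n)}}$ can occur in the Taylor
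series of $F$ at $0$ only if the multi-indices
$\alpha^{(1)},\ldots,\alpha^{(n)}$ are distinct, and its degree is then
at least $s_n$. For fixed $x\in D^n$, the function
$\zeta\mapsto F(\zeta x)$ is thus holomorphic on the unit disc, bounded
by $M$, and zero to order at least $s_n$ at the origin. The Schwarz lemma
gives $|F(rx)|\le r^{s_n}M$. Insert this in (\ref{step}) and divide by
$M$.
\end{proof}

To pass to individual eigenvalues we count as in \cite{bj}, with a
refinement from \cite[\S3]{bjadv}. The case $W=0$, in which $\Lop=0$, has
to be excluded from any strict inequality.

\begin{theorem}\label{bound}
In the setting of Proposition~\ref{product}, with $W>0$,
\begin{equation}\label{new}
|\lambda_n|<\frac{W}{r^{(d+1)/2}}\;r^{\frac{d}{d+1}(d!\,n)^{1/d}}
\quad\text{for all }n\ge1 .
\end{equation}
For $d=1$ we have moreover $|\lambda_n|\le Wr^{(n-1)/2}$. In particular,
both inequalities in (\ref{old}) hold.
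\end{theorem}

\begin{proof}
Since $|\lambda_n|^n\le|\lambda_1\cdots\lambda_n|$,
Proposition~\ref{product} gives $|\lambda_n|\le Wr^{s_n/n}$. For $d=1$ we
have $t_l=l-1$, so $s_n/n=(n-1)/2$. In any dimension there are
$\binom{t+d}{d}$ multi-indices of degree at most $t$, so the
arithmetic-geometric mean inequality yields
\[
d!\,l\le(t_l+1)\cdots(t_l+d)\le\Bigl(t_l+\frac{d+1}{2}\Bigr)^d .
\]
Consequently
\[
\frac{s_n}{n}+\frac{d+1}{2}\ge\frac1n\sum_{l=1}^n(d!\,l)^{1/d}
>\frac1n\int_0^n(d!\,u)^{1/d}\,du=\frac{d}{d+1}(d!\,n)^{1/d},
\]
which proves (\ref{new}). Finally, (\ref{old}) follows because
$(d+1)/2\le d$ and $n^{1/2}\ge1$.
\end{proof}

\begin{remark}
For the single map $T(z)=rz$ with constant weight $W$, each $z^\alpha$ is
an eigenfunction with eigenvalue $Wr^{|\alpha|}$. So
(\ref{productbound}) is attained for all $n$, $d$ and $r$. The bound of
\cite[Thm.~1]{bjcmp} is the first inequality of (\ref{old}) with
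$\sqrt d\,(1-r^2)^{-d/2}n^{(d-1)/(2d)}$ in place of $n^{1/2}$, and
\cite[Cor.~4.4]{bj} takes the smaller of these two factors. Both are at
least $1$, so (\ref{new}) implies these results too.
\end{remark}

\section{Universality of the determinant}

We quote two classical theorems. The first is Grothendieck's (see
\cite[Ch.~II, \S1]{grothendieck} and \cite[4.6--4.7]{pietsch}). If
$L=\sum_jl_j(\cdot)\,b_j$ acts on a Banach space and
$\sum_j(\|l_j\|\,\|b_j\|)^{2/3}<\infty$, then the eigenvalues of $L$ are
absolutely summable, and its trace is
\begin{equation}\label{trace}
\tau(L)=\sum_jl_j(b_j)=\sum_n\lambda_n(L).
\end{equation}
Its Fredholm determinant is the entire function
$\det(I-\zeta L)=\prod_n(1-\zeta\lambda_n(L))$, and for small $|\zeta|$,
\begin{equation}\label{det}
\det(I-\zeta L)=\exp\Bigl(-\sum_{n\ge1}\frac{\zeta^n}{n}\,\tau(L^n)\Bigr).
\end{equation}

The second is due to Earle and Hamilton \cite{eh}: a holomorphic map of
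$D$ into a compact subset of $D$ has exactly one fixed point, and every
orbit converges to it.

\begin{lemma}\label{single}
Let $(T,w)$ be a holomorphic map-weight system on $D$ with only one map,
and let $a$ be the fixed point of $T$. Then the eigenvalues
$\mu_1,\ldots,\mu_d$ of $T'(a)$ have modulus less than $1$, and on every
favourable space $A$,
\[
\tau(\Lop_A)=\frac{w(a)}{\det(I-T'(a))}.
\]
\end{lemma}

\begin{proof}
Take affine coordinates in which $a=0$ and $T'(0)$ is upper triangular,
with diagonal $\mu=(\mu_1,\ldots,\mu_d)$. For some $c>1$ the map $cT$
still sends $D$ into $D$. Its iterates are uniformly bounded, so by
Cauchy's estimates their derivatives $(cT'(0))^m$ at $0$ are bounded.
Hence $|\mu_k|\le1/c$.

List the monomials as $p_1,p_2,\ldots$ by degree, placing $z^\alpha$
before a monomial $z^\beta$ of the same degree when the first non-zero
entry of $\alpha-\beta$ is positive. The $k$-th coordinate of $T(z)$ is
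$\mu_kz_k$, plus a linear combination of $z_{k+1},\ldots,z_d$, plus terms
of higher degree. So, as Taylor series at $0$,
\begin{equation}\label{triangular}
\Lop p_m=\nu_mp_m+(\text{later monomials}),\qquad
\nu_m:=w(0)\mu^\alpha\ \text{ if }p_m=z^\alpha .
\end{equation}
Let $A_n$ consist of the $f\in A$ whose Taylor series contains none of
$p_1,\ldots,p_n$. This subspace is closed by (\ref{ubp}) and Cauchy's
estimates, and $\Lop$-invariant by (\ref{triangular}). The classes of
$p_1,\ldots,p_n\in U(D)\subset A$ form a basis of $A/A_n$, in which
$\Lop$ is triangular with diagonal $\nu_1,\ldots,\nu_n$.

Fix $\lambda\ne0$ and put $N:=\Lop_A-\lambda I$. As $\nu_m\to0$, we can
choose $n$ with $\nu_m\ne\lambda$ for all $m>n$. Since $D$ is connected,
the Taylor series of a non-zero $f\in A_n$ has a first non-zero term
$bp_m$, where $m>n$. That of $Nf$ then begins with
$b(\nu_m-\lambda)p_m\ne0$. So $N$ is injective on $A_n$, and by the
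Fredholm alternative it is bijective on $A_n$.

It follows that whenever $f\in A$ and $N^kf\in A_n$, there is exactly one
$g\in A_n$ with $N^k(f-g)=0$. In other words, the quotient map identifies
the generalised $\lambda$-eigenspaces of $\Lop$ in $A$ and in $A/A_n$.
The multiplicity of $\lambda$ is therefore the number of $m$ with
$\nu_m=\lambda$, and (\ref{trace}) gives
\[
\tau(\Lop_A)=\sum_{\alpha\in\N_0^d}w(0)\mu^\alpha
=\frac{w(0)}{(1-\mu_1)\cdots(1-\mu_d)} .\qedhere
\]
\end{proof}

\begin{defn}
Given a holomorphic map-weight system and a word
$\ui=(i_1,\ldots,i_n)\in\I^n$, put
\[
T_{\ui}:=T_{i_n}\circ\cdots\circ T_{i_1},\qquad
w_{\ui}:=w_{i_1}\cdot(w_{i_2}\circ T_{i_1})\cdots
(w_{i_n}\circ T_{i_{n-1}}\circ\cdots\circ T_{i_1}),
\]
and let $z_{\ui}$ be the fixed point of $T_{\ui}$. The \emph{dynamical
determinant} of the system is
\begin{equation}\label{delta}
\Delta(\zeta):=\exp\Bigl(-\sum_{n\ge1}\frac{\zeta^n}{n}
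\sum_{\ui\in\I^n}
\frac{w_{\ui}(z_{\ui})}{\det(I-T_{\ui}'(z_{\ui}))}\Bigr).
\end{equation}
\end{defn}

\begin{theorem}\label{universal}
For any holomorphic map-weight system on $D$, the series in (\ref{delta})
converges for small $|\zeta|$, and $\Delta$ extends to an entire
function. Every favourable space $A$ on $D$ is preserved by $\Lop$, and
$\det(I-\zeta\Lop_A)=\Delta(\zeta)$ for all $\zeta\in\C$.
\end{theorem}

\begin{proof}
Invariance and strong nuclearity were shown in
Proposition~\ref{nuclear}. Lemma~\ref{expansion} and (\ref{basic}) give
$|l_j(\Lop_ie_j)|\le\|w_i\|_D\|e_j\|_K$, which is summable over $i$ and
$j$. Using (\ref{rep}) and (\ref{trace}), first for $\Lop$ and then for
each $\Lop_i$, and finally Lemma~\ref{single}, we obtain
\[
\tau(\Lop_A)=\sum_jl_j(\Lop e_j)=\sum_i\sum_jl_j(\Lop_ie_j)
=\sum_i\tau(\Lop_i|_A)=\sum_i\frac{w_i(z_i)}{\det(I-T_i'(z_i))},
\]
where all the sums converge absolutely.

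The family $(T_{\ui},w_{\ui})_{\ui\in\I^n}$ is again a holomorphic
map-weight system, since $T_{\ui}(D)\subset K$ and
$\sum_{\ui}\|w_{\ui}\|_D\le(\sum_i\|w_i\|_D)^n$. Its transfer operator is
$\Lop^n$. The formula just proved therefore identifies $\tau(\Lop_A^n)$
with the inner sum in (\ref{delta}), and the theorem follows from
(\ref{det}).
\end{proof}

The last statement contains \cite[Cor.~4.3]{bj}, and needs no contraction
hypothesis beyond the definition of a system.

\begin{cor}
On every favourable space $A$, the eigenvalue sequence of $\Lop_A$ is the
Ruelle eigenvalue sequence. If $X\subset D$ is a non-empty compact set
with $T_i(X)\subset X$ for all $i$, then this sequence depends only on
the germs of the $T_i$ and $w_i$ along $X$, and not on $D$.
\end{cor}

\begin{proof}
By Theorem~\ref{universal}, the non-zero eigenvalues of $\Lop_A$ are the
reciprocals of the zeros of $\Delta$, with the same multiplicities. Each
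$z_{\ui}$ is the limit of a $T_{\ui}$-orbit starting in $X$, so it lies
in $X$. Every term of (\ref{delta}) is therefore determined by the germs
along $X$.
\end{proof}

\end{document}
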